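\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde{\nu}}
\biboptions{sort&compress}

\begin{document}
\begin{frontmatter}
\title{A short proof of the multiplicity of sign-changing solutions for a semilinear subelliptic Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[ -\triangle_X u=f(x,u)+g(x,u)\quad\mbox{in }\Omega,\qquad u\in H^1_{X,0}(\Omega), \]
where $\triangle_X$ is a H\"ormander operator, $f$ is odd, superlinear and subcritical, and $g$ is a lower order term with no symmetry. Chen, Chen, Li and Liao obtained an unbounded sequence of sign-changing solutions under either of two conditions on the exponents, neither of which implies the other. We prove both results by one short argument, under a single weaker condition and without their sign assumptions on $f$ and $g$. A dilation takes the place of the truncated functional. The Borsuk--Ulam theorem, applied to averages over balls, takes the place of the Morse index estimates and the Cwikel--Lieb--Rozenblum inequality.
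\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

Let $W\subset\R^n$ $(n\geq2)$ be a connected open set carrying smooth real vector fields $X=(X_1,\dots,X_m)$ which obey H\"ormander's rank condition
\begin{equation}\tag{H}
{\rm Lie}\{X_1,\dots,X_m\}(x)=\R^n\qquad\mbox{for every }x\in W.
\end{equation}
Put $\triangle_X=-\sum_{i=1}^mX_i^*X_i$ and fix a bounded open set $\Omega\subset\subset W$. We look for sign-changing weak solutions of
\begin{equation}\label{problem}
-\triangle_Xu=f(x,u)+g(x,u)\quad\mbox{in }\Omega,\qquad u\in H^1_{X,0}(\Omega).
\end{equation}
The space $H^1_{X,0}(\Omega)$ and the generalized M\'etivier index $\tn$ are recalled in Section~\ref{S2}; we assume $\tn\geq3$. The function $f\in C(\overline\Omega\times\R)$ and the Carath\'eodory function $g$ have primitives $F(x,t)=\int_0^tf(x,\xi)d\xi$ and $G(x,t)=\int_0^tg(x,\xi)d\xi$. They satisfy the following hypotheses, uniformly in $x$.
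\begin{itemize}
\item[$(f1)$] $f(x,t)=o(t)$ as $t\to0$.
\item[$(f2)$] $|f(x,t)|\leq C(1+|t|^{p-1})$ for some $2<p<\frac{2\tn}{\tn-2}$.
\item[$(f3)$] $f$ is odd in $t$.
\item[$(f4)$] For some $\mu>2$ and $R_0>0$, one has $0<\mu F(x,t)\leq tf(x,t)$ whenever $|t|\geq R_0$.
\item[$(g1)$] $g(x,t)=o(t)$ as $t\to0$.
\item[$(g2)$] $|g(x,t)|\leq C(1+|t|^\sigma)$ for some $0<\sigma<\mu-1$.
\end{itemize}

For the Laplacian, the study of such perturbations from symmetry began with Struwe \cite{Struwe80}, Bahri--Berestycki \cite{BB} and Rabinowitz \cite{Rab}. Bahri--Lions \cite{BL} and Tanaka \cite{Tanaka} enlarged the range of exponents by means of the Morse index. Sign-changing solutions were then found by Schechter--Zou \cite{SZ} when $\frac{2p}{n(p-2)}-1>\frac{\mu}{\mu-\sigma-1}$, and by Ramos--Tavares--Zou \cite{RTZ} when $\frac{2p}{n(p-2)}>\frac{\mu}{\mu-\sigma-1}$. A recent preprint of Li--Li \cite{LiLi} announces infinitely many solutions for the Laplacian with a $C^1$ nonlinearity and no oddness assumption. It does not treat sign changes, and we do not use it.

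For general H\"ormander operators, Chen--Chen--Li--Liao obtained infinitely many solutions in \cite{CCLL1} and infinitely many sign-changing ones in \cite{CCLL}. Let $\lambda_k$ be the $k$-th Dirichlet eigenvalue of $-\triangle_X$ on $\Omega$, and consider the bound
\begin{equation}\tag{L}
\lambda_k\geq Ck^{\frac2\vartheta}(\ln k)^{-\kappa}\qquad\mbox{for all large }k,
\end{equation}
with $n\leq\vartheta\leq\tn$, $\kappa\geq0$ and $C>0$. Assuming also that $tf(x,t)\geq0$ and $tg(x,t)\geq0$, Theorem~1.1 of \cite{CCLL} gives an unbounded sequence of sign-changing solutions under (L) and
\begin{equation}\tag{A1}
\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}>\frac{\mu}{\mu-\sigma-1}.
\end{equation}
Theorem 1.2 of \cite{CCLL} reaches the same conclusion, without (L), under
\begin{equation}\tag{A2}
\frac{2p}{\tn(p-2)}>\frac{\mu}{\mu-\sigma-1}.
\end{equation}
Both proofs use a truncated functional of Rabinowitz type. The second also needs the relative genus, a Marino--Prodi perturbation, a Morse index bound for sign-changing critical points, and a degenerate Cwikel--Lieb--Rozenblum inequality. We prove the following two theorems without these tools.

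\begin{theorem}\label{thm1}
Assume {\rm(H)}, $(f1)$--$(f4)$, $(g1)$--$(g2)$ and {\rm(L)}. If
\begin{equation}\tag{A}
1+\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}>\frac{\mu}{\mu-\sigma-1},
\end{equation}
then \eqref{problem} has a sequence of sign-changing weak solutions whose energies and $H^1_{X,0}(\Omega)$-norms tend to $+\infty$.
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorems 1.1 and 1.2]{CCLL}}]\label{thm2}
Assume {\rm(H)}, $(f1)$--$(f4)$ and $(g1)$--$(g2)$. The conclusion of Theorem~\ref{thm1} holds under {\rm(L)} and {\rm(A1)}. It also holds under {\rm(A2)} alone.
\end{theorem}

\begin{remark}
We keep the classical plan of \cite{BB,Rab,Struwe80}. If the desired solutions do not exist, odd maps can be extended one dimension at a time at a small cost in energy, and this contradicts a lower bound valid for all odd maps. Removing neighbourhoods of the positive and negative cones is also standard \cite{BLW,RTZ,SZ}. As in \cite{CCLL}, the width of these neighbourhoods varies during the induction, and one extra odd equation forces a change of sign.

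Our argument departs from \cite{CCLL} in two places. First, the loss of symmetry is absorbed by a dilation (Lemma~\ref{dilation}), so the energy functional is never modified. Second, the lower bound comes from an explicit odd map (Proposition~\ref{lower}). That step borrows from approximation theory: counting and thresholding large local coefficients is the method behind the estimates of nonlinear widths in \cite{DHM,DKLT}, and has its roots in \cite{BS}. The level set estimate in Lemma~\ref{peaks} follows the idea of Ledoux's proof of improved Sobolev inequalities \cite{Ledoux}. A Borsuk--Ulam argument with averages over balls is used for the Allen--Cahn functional in \cite{GG}, following Gromov and Guth.
\end{remark}

Section~\ref{S2} collects the background. Section~\ref{S3} constructs odd maps of low energy, and Section~\ref{S4} gives the lower bound. The theorems are proved in Section~\ref{S5}. Section~\ref{S6} contains an example in which (A) holds while (A1) and (A2) both fail.

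\textbf{\emph{Notations:}} We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $u^+=\max\{u,0\}$, $u^-=\min\{u,0\}$. Functions on $\Omega$ are extended by zero, and $u_B$ is the mean of $u$ over $B$. The letter $C$ stands for positive constants that depend only on $X,\Omega,f,g$ and the exponents.

\section{Preliminaries}\label{S2}

\subsection{H\"ormander vector fields and coverings by balls}

Let $V_j(x)$ be the span at $x$ of the commutators of $X_1,\dots,X_m$ of length at most $j$, and let $V_0(x)=\{0\}$. By (H) and compactness, there is $j_0$ such that $V_{j_0}(x)=\R^n$ for all $x$ near $\overline\Omega$.

\begin{definition}
The generalized M\'etivier index is $\tn=\max_{x\in\overline\Omega}\nu(x)$, where
\[ \nu(x)=\sum_{j=1}^{j_0}j\big(\dim V_j(x)-\dim V_{j-1}(x)\big). \]
\end{definition}

The control distance between two points is the infimum of the times needed to join them in $W$ by an absolutely continuous curve with $\dot\gamma=\sum_ia_i(t)X_i(\gamma)$ and $\sum_ia_i^2\leq1$. Its open balls are denoted by $B(x,r)$. We use two classical facts about them.

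\begin{proposition}[Nagel--Stein--Wainger \cite{NSW}, Jerison \cite{Jerison}]\label{geometry}
There is $r_*\in(0,1]$ such that the balls $B=B(x,r)$ with $x\in\overline\Omega$ and $0<r\leq r_*$ lie in a fixed compact subset of $W$ and satisfy
\begin{gather}
C^{-1}|B|\leq\sum_Y|\det Y(x)|\,r^{\deg Y}\leq C|B|,\label{volume}\\
\int_B|u-u_B|^2dy\leq Cr^2\int_B|Xu|^2dy\qquad\mbox{for all }u\in C^\infty(W).\label{poincare}
\end{gather}
Here $Y$ runs over the $n$-tuples of commutators of length at most $j_0$, and $\deg Y$ is the sum of their lengths.
\end{proposition}

Let $\cH=H^1_{X,0}(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $\{u\in L^2(W):Xu\in L^2(W)\}$ with its graph norm. The variational formulation rests on the following standard properties (see also Remark~\ref{embedding}).

\begin{proposition}[{see \cite[Theorems 1.1, 1.6 and Proposition 2.9]{CCL}}]\label{space}
The quantity $\|u\|:=\|Xu\|_2$ is an equivalent Hilbert norm on $\cH$, and $\cH$ embeds compactly in $L^p(\Omega)$. If $u\in\cH$, then $u^\pm\in\cH$ and $Xu^\pm=\mathbf 1_{\{\pm u>0\}}Xu$.
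\end{proposition}

Fix $S$ such that $\|u\|_p\leq S\|u\|$ on $\cH$. Let $e_1,e_2,\dots$ be $L^2$-orthonormal eigenfunctions for the eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$, and put $N_k={\rm span}\{e_1,\dots,e_k\}$, $N_0=\{0\}$.

\begin{lemma}\label{cover}
For $0<r\leq r_0:=r_*/4$, the set $\overline\Omega$ is covered by a family $\cB_r$ of at most $Cr^{-\tn}$ balls such that
\begin{equation}\label{covering}
\min_{B\in\cB_r}|B|\geq C^{-1}r^{\tn},\qquad \sum_{B\in\cB_r}\mathbf 1_B\leq C,\qquad \sum_{B\in\cB_r}\int_B|u-u_B|^2dx\leq Cr^2\|u\|^2\quad(u\in\cH).
\end{equation}
Moreover, {\rm(L)} always holds with $\vartheta=\tn$ and $\kappa=0$.
\end{lemma}
\begin{proof}
At $x\in\overline\Omega$, a basis of commutators adapted to the flag $V_1(x)\subset V_2(x)\subset\cdots$ has degree $\nu(x)\leq\tn$. Hence the continuous function $\sum_{\deg Y\leq\tn}|\det Y|$ is positive on $\overline\Omega$, and \eqref{volume} gives $|B(x,r)|\geq C^{-1}r^{\tn}$. It also gives $|B(x,4r)|\leq C|B(x,r/2)|$.

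Take a maximal set of points $x_i\in\overline\Omega$ at mutual distances at least $r$. The balls $B(x_i,r)$ cover $\overline\Omega$; they form $\cB_r$. The balls $B(x_i,r/2)$ are disjoint, so there are at most $Cr^{-\tn}$ of them. Suppose that the balls $B(x_i,r)$, $i\in I$, share a point, and let $l\in I$ minimize $|B(x_l,r/2)|$. Then $B(x_l,4r)$ contains $B(x_i,r/2)$ for every $i\in I$, whence $\#I\leq C$. Summing \eqref{poincare} now yields the last inequality of \eqref{covering} on $C_0^\infty(\Omega)$, and by density on $\cH$.

For large $k$, choose $r$ comparable to $k^{-1/\tn}$ with $\#\cB_r<k$. Some $u\in N_k\setminus\{0\}$ has $u_B=0$ for all $B\in\cB_r$. Then $\|u\|^2\leq\lambda_k\|u\|_2^2\leq C\lambda_kr^2\|u\|^2$, so $\lambda_k\geq C^{-1}k^{2/\tn}$.
\end{proof}

\subsection{The variational setting}

Integrating $(f4)$, and using that $F(\cdot,\pm R_0)$ is continuous and positive on $\overline\Omega$, we get
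\begin{equation}\label{AR}
F(x,st)\geq s^\mu F(x,t)\quad\mbox{and}\quad F(x,t)\geq C^{-1}|t|^\mu\qquad\mbox{for }s\geq1,\ |t|\geq R_0.
\end{equation}
In particular $\sigma+1<\mu\leq p$. By $(f1)$, $(f2)$, $(g1)$ and $(g2)$, there is therefore $C_0>0$ such that
\begin{equation}\label{growth}
|f(x,t)+g(x,t)|\leq\tfrac14\lambda_1|t|+C_0|t|^{p-1}.
\end{equation}
Thus the energy
\[ E(u)=\frac12\|u\|^2-\int_\Omega\big(F(x,u)+G(x,u)\big)dx \]
is of class $C^1$ on $\cH$ and is bounded on bounded sets. Its critical points are the weak solutions of \eqref{problem}.

\begin{lemma}\label{basic}
The functional $E$ has the following properties.
\begin{itemize}
\item[\rm(a)] $E(u)\geq\frac14\|u\|^2-C_0\|u\|_p^p$.
\item[\rm(b)] There is $a_0>0$ such that, for either sign, $\|u^\pm\|_p\leq a_0$ implies $E'(u)u^\pm\geq\frac12\|u^\pm\|^2$.
\item[\rm(c)] For each $k$, $E(u)\to-\infty$ as $\|u\|\to\infty$ in $N_k$.
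\item[\rm(d)] Every sequence along which $E$ is bounded and $E'\to0$ has a convergent subsequence.
\end{itemize}
\end{lemma}
\begin{proof}
Inequality \eqref{growth} gives (a). It also gives $E'(u)u^\pm\geq\big(\frac34-C_0S^2\|u^\pm\|_p^{p-2}\big)\|u^\pm\|^2$, hence (b). By \eqref{AR} and $(g2)$ we have $F+G\geq C^{-1}|t|^\mu-C$, hence (c). For (d), fix $q\in(2,\mu)$. Then
\[ t(f+g)-q(F+G)\geq(\mu-q)F-C(1+|t|^{\sigma+1})\geq-C, \]
so $qE(u)-E'(u)u\geq(\frac q2-1)\|u\|^2-C$, and the sequence is bounded. By \eqref{growth} and Proposition~\ref{space}, the gradient of $E$ is the identity minus a compact map. A subsequence therefore converges.
\end{proof}

\section{Perturbation from symmetry by dilation}\label{S3}

We use the notation
\begin{gather*}
\tau=\frac{\mu}{\mu-\sigma-1}>1,\qquad E^c=\{u\in\cH:E(u)\leq c\},\qquad D_a=\big\{u\in\cH:\min\{\|u^+\|_p,\|u^-\|_p\}\leq a\big\},\\
\Gamma_k=\{\phi\in C(N_k,\cH):\phi\mbox{ is odd, and }\phi(y)=y\mbox{ outside a bounded set}\}.
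\end{gather*}
The bounded set may depend on $\phi$.

\subsection{A dilation inequality}

The sublevel sets of $E$ need not be symmetric. After a slight dilation, however, a sublevel set and its reflection both fit into a slightly higher one.

\begin{lemma}\label{dilation}
There is $M>0$ such that, for all $\ell\geq1$ and $u\in\cH$,
\[ E(u)\leq\ell^\tau\quad\Longrightarrow\quad E\big(\pm(1+\ell^{-1})u\big)\leq(\ell+M)^\tau. \]
\end{lemma}
\begin{proof}
Let $s=1+\ell^{-1}\in(1,2]$, so that $s^\mu-s^2\geq(\mu-2)\ell^{-1}$. Since $F$ is even in $t$ and bounded for $|t|\leq2R_0$, \eqref{AR} gives
\[ F(x,\pm st)-s^2F(x,t)\geq(C\ell)^{-1}|t|^\mu-C\qquad\mbox{for all }t\in\R. \]
Also $|G(x,\pm st)|+s^2|G(x,t)|\leq C(1+|t|^{\sigma+1})$. The quadratic terms cancel in $E(\pm su)-s^2E(u)$, and so
\[ E(\pm su)-s^2E(u)\leq\int_\Omega\Big(C+C|u|^{\sigma+1}-\frac{|u|^\mu}{C\ell}\Big)dx\leq C\ell^{\frac{\sigma+1}{\mu-\sigma-1}}=C\ell^{\tau-1} \]
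by Young's inequality. As $s^2\leq1+3\ell^{-1}$, we obtain $E(\pm su)\leq\ell^{\tau-1}(\ell+M)\leq(\ell+M)^\tau$ with $M=C+3$.
\end{proof}

\subsection{A retraction in the sign-changing setting}

\begin{lemma}\label{retraction}
Let $0<a\leq a_0$, $c<b$ and $A=E^c\cup D_a$. Suppose that no sign-changing critical point of $E$ has energy in $[c,b]$. Then there is a continuous map $\eta:\{E<b\}\to A$ which fixes every point of $A\cap\{E<b\}$.
\end{lemma}
\begin{proof}
The three functions $\Phi_0(u)=E(u)-c$ and $\Phi_\pm(u)=\|u^\pm\|_p^p-a^p$ are of class $C^1$, with $\Phi_\pm'(u)v=p\int_\Omega|u^\pm|^{p-2}u^\pm v\,dx$, and $A=\{\min_i\Phi_i\leq0\}$. The closed set $Z=E^b\cap\{\min_i\Phi_i\geq0\}$ contains no critical point of $E$. By Lemma~\ref{basic}(d), there is $\delta\in(0,\frac{a}{2S})$ such that $\|E'\|>\delta$ on $Z$.

\medskip\noindent\textbf{Step 1.} For each $u\in Z$ there is $v\in\cH$ with
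\begin{equation}\label{field}
\|v\|\leq1,\qquad E'(u)v>\delta,\qquad \Phi_i'(u)v>0\ \mbox{ for every $i$ such that }\Phi_i(u)=0.
\end{equation}
If $\Phi_+(u)$ and $\Phi_-(u)$ are both positive, take the normalized gradient of $E$. Otherwise let $w$ be the sum of those among $u^+,u^-$ whose $L^p$ norm equals $a$, and take $v=w/\|w\|$. Since $u^+$ and $u^-$ are orthogonal in $\cH$, Lemma~\ref{basic}(b) gives $E'(u)v\geq\frac12\|w\|\geq\frac a{2S}>\delta$. Moreover $\Phi_\pm'(u)w=pa^p>0$ when $\Phi_\pm(u)=0$, and $\Phi_0'=E'$. This proves \eqref{field}.

Conditions \eqref{field} are convex in $v$, and they persist, with the same $v$, in a neighbourhood of $u$. Cover $\cH$ by these neighbourhoods and by $\cH\setminus Z$, where we use $v=0$. A locally Lipschitz partition of unity then gives a locally Lipschitz field $V:\cH\to\cH$, with $\|V\|\leq1$, such that $v=V(u)$ satisfies \eqref{field} at every $u\in Z$.

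\medskip\noindent\textbf{Step 2.} We conclude by Wa\.zewski's entrance time argument. Let $\varphi_t$ be the global flow of $-V$. For $E(u)<b$, put $T(u)=\inf\{t\geq0:\varphi_t(u)\in A\}$. On $E^b\setminus A\subset Z$ the energy decreases along the flow at a rate of at least $\delta$. So the trajectory stays in $\{E<b\}$ up to time $T(u)$, and $T(u)\leq(b-c)/\delta$. Since $A$ is closed, $\eta(u):=\varphi_{T(u)}(u)$ belongs to $A$ and $T$ is lower semicontinuous.

Either some $\Phi_i$ is negative at $\eta(u)$, or $\eta(u)\in Z$ and some $\Phi_i$ vanishes there. In the second case, that $\Phi_i$ has a negative derivative along the flow, by \eqref{field}. In both cases $\varphi_t(u)$ lies in the open set $\{\min_i\Phi_i<0\}\subset A$ for all $t>T(u)$ close to $T(u)$. Hence $T$ is also upper semicontinuous, and $\eta$ is continuous. Finally, $T(u)=0$ if $u\in A$.
\end{proof}

\subsection{Odd maps of low energy}

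\begin{proposition}\label{upper}
Suppose that, for some $\ell_0\geq1$, every sign-changing critical point of $E$ has energy less than $\ell_0^\tau$. Put $\ell_k=\ell_0+kM$. Then for every $k\geq0$ and every $a\in(0,a_0]$ there is $\phi\in\Gamma_k$ with
\[ \phi(N_k)\subset E^{\ell_k^\tau}\cup D_a. \]
\end{proposition}
\begin{proof}
We argue by induction on $k$, for all $a$ at once. The case $k=0$ holds because $0\in D_a$. Assume the statement for $k$, and let $a\in(0,a_0]$. Choose $\phi\in\Gamma_k$ with values in $A=E^{\ell_k^\tau}\cup D_{a/2}$. Extend it to a closed half-space of $N_{k+1}$ by
\[ \tilde\phi(y+te_{k+1})=y+te_{k+1}+(1-t)^+\big(\phi(y)-y\big),\qquad y\in N_k,\ t\geq0. \]
This map is the identity outside a bounded set. By Lemma~\ref{basic}(c), $E\circ\tilde\phi<b$ for some $b>\ell_k^\tau$.

Let $\eta:\{E<b\}\to A$ be given by Lemma~\ref{retraction}, and set $\psi=\eta\circ\tilde\phi$. Then $\psi=\phi$ on $N_k$. Also $\psi(z)=z$ for large $z$, because such $z$ belong to $A$ by Lemma~\ref{basic}(c). As $\phi$ is odd, the rule $\psi(-z)=-\psi(z)$ extends $\psi$ to an element of $\Gamma_{k+1}$ with values in $A\cup(-A)$.

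Let $s=1+\ell_k^{-1}\leq2$. The map $z\mapsto s\psi(z/s)$ also belongs to $\Gamma_{k+1}$. Its values lie in $E^{\ell_{k+1}^\tau}\cup D_a$, by Lemma~\ref{dilation} and the inclusion $\pm sD_{a/2}\subset D_a$.
\end{proof}

\section{Lower bound estimates on the energy of odd maps}\label{S4}

\subsection{Counting large averages}

Since $p<\frac{2\tn}{\tn-2}$, we can fix $\beta$ with
\begin{equation}\label{beta}
\frac{p-2}{2}<\beta<\frac p{\tn}.
\end{equation}
Given a radius $r\in(0,r_0]$ and a height $h>0$, put $r_j=2^{-\beta j}r$ and $h_j=2^jh$ for $j\geq0$. A \emph{peak} of $u\in\cH$ is a pair $(j,B)$ with $j\geq0$, $B\in\cB_{r_j}$ and $|u_B|>h_j$.

\begin{lemma}\label{peaks}
There is $C_1>0$, independent of $r$, $h$ and $u$, with the following properties.
\begin{itemize}
\item[\rm(a)] The function $u$ has at most $C_1r^{-\tn}h^{-p}\|u\|_p^p$ peaks. For given $r,h,\rho$, only finitely many pairs $(j,B)$ occur as peaks of functions with $\|u\|_p=\rho$.
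\item[\rm(b)] If $u$ has no peak, then $\|u\|_p^p\leq C_1h^{p-2}\big(\|u\|_2^2+r^2\|u\|^2\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $(j,B)$ is a peak, Jensen's inequality and \eqref{covering} give $\int_B|u|^pdx\geq|B|h_j^p\geq C^{-1}r_j^{\tn}h_j^p$. The balls of $\cB_{r_j}$ have bounded overlap, so the number of peaks with a given $j$ is at most
\[ C\,2^{(\beta\tn-p)j}\,r^{-\tn}h^{-p}\|u\|_p^p. \]
By \eqref{beta}, this bound is summable in $j$. On $\{\|u\|_p=\rho\}$ it is less than $1$ for all large $j$, which proves the second assertion.

(b) Let $x\in B\in\cB_{r_j}$ and $|u(x)|>2h_j$. Since $|u_B|\leq h_j$, we have $|u(x)|\leq2|u(x)-u_B|$. Hence, by \eqref{covering},
\[ \int_{\{2h_j<|u|\leq4h_j\}}|u|^pdx\leq4(4h_j)^{p-2}\sum_{B\in\cB_{r_j}}\int_B|u-u_B|^2dx\leq C\,2^{(p-2-2\beta)j}\,h^{p-2}r^2\|u\|^2. \]
By \eqref{beta}, this too is summable in $j$. The remaining set $\{|u|\leq2h\}$ contributes at most $(2h)^{p-2}\|u\|_2^2$.
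\end{proof}

\subsection{The intersection property}

We use the Borsuk--Ulam theorem in the following form (see \cite[Chapter II, Proposition 5.2]{StruweBook}). If $O$ is a bounded symmetric open neighbourhood of $0$ in $\R^{d+1}$, then every odd continuous map $\partial O\to\R^d$ has a zero. Put
\[ \alpha=\frac p{p-2}-\frac{\tn}2>0. \]

\begin{proposition}\label{lower}
There is $c_*>0$ such that, for all large $k$ and every $\phi\in\Gamma_{2k+2}$, some $u\in\phi(N_{2k+2})$ satisfies
\[ E(u)\geq c_*k\lambda_k^\alpha\qquad\mbox{and}\qquad\|u^+\|_p^p=\|u^-\|_p^p=\tfrac12c_*k\lambda_k^\alpha. \]
\end{proposition}
\begin{proof}
Let $\varepsilon=\frac1{8C_1(C_0+1)}$ and $c_*=C_1^{-1}\varepsilon^{\frac p{p-2}}$. For $k$ so large that $\lambda_k^{-1/2}\leq r_0$, define $r,h,\rho>0$ by
\[ r=\lambda_k^{-1/2},\qquad h^{p-2}=\varepsilon\lambda_k,\qquad\rho^p=C_1^{-1}k\,r^{\tn}h^p=c_*k\lambda_k^\alpha. \]
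By Lemma~\ref{peaks}(a), each function in $\Sigma=\{u\in\cH:\|u\|_p=\rho\}$ has at most $k$ peaks, and all of them belong to one finite list $(j_i,B_i)$, $1\leq i\leq L$. Define an odd continuous map $\Theta:\Sigma\to\R^k$ by
\[ \Theta(u)=\sum_{i=1}^L{\rm sgn}(u_{B_i})\,\big(|u_{B_i}|-h_{j_i}\big)^+\;(1,i,i^2,\dots,i^{k-1}). \]
The $i$-th coefficient is nonzero exactly when $(j_i,B_i)$ is a peak of $u$, so at most $k$ coefficients are nonzero. By the Vandermonde determinant, any $k$ or fewer of the vectors $(1,i,\dots,i^{k-1})$ are linearly independent. Thus $\Theta(u)=0$ implies that $u$ has no peak.

The set $O=\{y\in N_{2k+2}:\|\phi(y)\|_p<\rho\}$ is a bounded symmetric open neighbourhood of $0$, and $\phi(\partial O)\subset\Sigma$. Compose $\phi|_{\partial O}$ with the odd continuous map
\[ \Sigma\ni u\longmapsto\Big(\Theta(u),\ \int_\Omega ue_1\,dx,\ \dots,\ \int_\Omega ue_k\,dx,\ \|u^+\|_p-\|u^-\|_p\Big)\in\R^{2k+1}. \]
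The Borsuk--Ulam theorem gives $u\in\phi(\partial O)$ at which all these components vanish. This $u$ has no peak, and it satisfies $\|u\|_2^2\leq\lambda_k^{-1}\|u\|^2$ and $\|u^\pm\|_p^p=\rho^p/2$. Lemma~\ref{peaks}(b) yields $\rho^p\leq2C_1\varepsilon\|u\|^2$, that is, $\frac14\|u\|^2\geq(C_0+1)\rho^p$. By Lemma~\ref{basic}(a), $E(u)\geq\rho^p$.
\end{proof}

\begin{remark}\label{embedding}
The critical Sobolev inequality of \cite{CCL} is not needed, even for Proposition~\ref{space}. For $u\in C_0^\infty(\Omega)\setminus\{0\}$, Lemma~\ref{peaks} uses only Proposition~\ref{geometry}. The choice $h^p=2C_1r^{-\tn}\|u\|_p^p$ leaves no peak, so part {\rm(b)} and \eqref{covering} give
\[ \|u\|_p^2\leq Cr^{2-\frac{\tn(p-2)}p}\|Xu\|_2^2+C(r)\sum_{B\in\cB_r}u_B^2. \]
The exponent of $r$ is positive and the sum is finite, so $\cH$ embeds compactly in $L^p(\Omega)$. The equivalence of norms then follows by compactness, since by {\rm(H)} any $u\in\cH$ with $Xu=0$ is constant on $W$, hence zero.
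\end{remark}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that the set of energies of sign-changing solutions is empty or bounded above. Then Proposition~\ref{upper} applies. For each $k$, it gives $\phi\in\Gamma_{2k+2}$ with values in $E^{\ell_{2k+2}^\tau}\cup D_{a_0}$. Let $u$ be the value of $\phi$ provided by Proposition~\ref{lower}. For large $k$ we have $\frac12c_*k\lambda_k^\alpha>a_0^p$, so $u\notin D_{a_0}$. Therefore
\[ c_*k\lambda_k^\alpha\leq E(u)\leq\big(\ell_0+(2k+2)M\big)^\tau\qquad\mbox{for all large }k. \]
By (L), the left side is at least a positive multiple of $k^{1+\frac{2\alpha}\vartheta}(\ln k)^{-\kappa\alpha}$. This is a contradiction, because (A) says exactly that $1+\frac{2\alpha}\vartheta>\tau$.

Hence there are sign-changing solutions $u_j$ with $E(u_j)\to+\infty$. Since $E$ is bounded on bounded sets, $\|u_j\|\to+\infty$.
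\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition (A1) implies (A), which settles the first case. By Lemma~\ref{cover}, (L) always holds with $\vartheta=\tn$ and $\kappa=0$. For this $\vartheta$, condition (A) coincides with (A2), which settles the second.
\end{proof}

\section{An example}\label{S6}

We return to the operator used in \cite{CCLL} to compare (A1) with (A2).

\begin{example}
Take the Martinet fields $X=(\partial_{x_1},\,\partial_{x_2}+x_1^2\partial_{x_3})$ on $\R^3$, and a smooth bounded domain $\Omega$ containing $0$. Then $\tn=5$, and {\rm(L)} holds with $\vartheta=4$ and $\kappa=\frac12$ (see \cite[Example 6.1]{CCLL}). For $2<p<\frac{10}3$, let
\[ f(x,t)=|t|^{p-2}t,\qquad g(x,t)=\min\{(t^+)^2,(t^+)^\sigma\},\qquad\mu=p,\qquad\sigma=\tfrac45p-1. \]
Here $g$ is not odd, and $\frac\mu{\mu-\sigma-1}=5$. Conditions {\rm(A1)} and {\rm(A2)} both reduce to $\frac{2p}{p-2}>25$, whereas {\rm(A)} reduces to $\frac{2p}{p-2}>21$. Thus Theorem~\ref{thm1} also covers the range $\frac{50}{23}\leq p<\frac{42}{19}$, in which {\rm(A1)} and {\rm(A2)} both fail.
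\end{example}

\end{document}
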